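# The shape of a vanishing Hele-Shaw bubble, by the open mapping theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entov and Etingof found the limit shape of an air bubble that contracts to a degenerate minimum of its gravity potential. We give a short, complete proof, whose main tools are the argument principle and the open mapping theorem. It treats symmetric and non-symmetric bubbles together.

## 1. The theorem

**The model.** We follow [EE], with the numbering of its arXiv version. The air region $B(t)$, $0\le t<t^*$, is a finite union of bounded simply connected bubbles. It decreases with $t$ and has area $q(t^*-t)$, and the fluid region outside it is connected.

The velocity potential $\Phi$ vanishes on $\overline{B(t)}$, is harmonic in the fluid, and equals $-\frac q{2\pi}\log|z|+O(1)$ at infinity, where $z=x+iy$. The boundary moves with normal velocity $\partial\Phi/\partial\nu$. These equations hold classically except at a countable set of times, at which bubbles may split or disappear. The gravity potential of a set $B$ is
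$$\Pi_B(z)=\frac1{2\pi}\int_B\log|z-\zeta|\,d^2\zeta .$$

Suppose that $B(t)$ is a single bubble for $t$ near $t^*$ and that it shrinks to $0$. Then $0$ is an isolated minimum of $V=\Pi_{B(0)}$; this is known [EE1] and is reproved in §4. Suppose the minimum is degenerate. Since $\Delta V=1$ near $0$, we can choose the axes so that
$$V=V(0)+\tfrac12y^2+O(|z|^3).$$
The equation $V_y=0$ defines an analytic curve $y=m(x)=O(x^2)$, which we call the *valley*. Along it,
$$\varphi(x):=V(x,m(x))-V(0)=\frac{\kappa}{2n}x^{2n}+O(x^{2n+1})$$
for some $\kappa>0$ and $n\ge2$. Put
$$\gamma_k=4^{-k}\binom{2k}k,\qquad Q_n(u)=\sum_{k=0}^n\gamma_ku^{n-k},\qquad \varepsilon=\frac1{2n+1}.$$

**Theorem 1.** *Let $2r=2r(t)$ be the horizontal width of $B(t)$. As $t\to t^*$, the image of $\partial B(t)$ under*
$$(x,y)\mapsto\Big(\frac xr,\ \frac{y-m(x)}{r^{2n-1}}\Big)$$
*is within Hausdorff distance $O(r^\varepsilon)$ of the curve*
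$$\Gamma:\quad y^2=\kappa^2(1-x^2)\,Q_{n-1}(x^2)^2 .$$
*Moreover, $q(t^*-t)/r^{2n}$ tends to the area enclosed by $\Gamma$.*

This contains Theorems 2.6 and 2.7 of [EE], as §3 shows. That paper does not single out a main theorem, and I take this limit-shape theorem as the main one. Its characterization of contraction points is reproved in §4. I do not treat its results on regulated contraction.

**Previous work.** At a nondegenerate minimum the limit is an ellipse [EE1, EV]. Collins, Kim and Munoz [CKM] recently proved results of this kind for flows with a source in all dimensions, but in the plane they require a nondegenerate Hessian. Eberle, Shahgholian and Weiss [ESW] describe thin contact sets of the obstacle problem on the scale of their thickness, which does not give the whole profile.

The only derivation of the degenerate shape that I know is the one in [EE]. It posits a form for the Riemann map of the fluid region, substitutes it into Richardson's singularity correspondence, and evaluates the result using a trigonometric identity proved by induction. The error estimates for the Riemann map are asserted without proof. The map is taken to be odd, which requires central symmetry, and the proof of the non-symmetric case is omitted.

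**What is new.** The limit curve is due to Entov and Etingof; the contribution here is the proof.

- It replaces the Riemann map, its asymptotic expansion and the singularity correspondence by one elementary maximum principle.
- All expansions of the unknown solution are made far from the bubble, where the bubble enters only through its area. No estimates for the regularity of the boundary are needed.
- The polynomial $Q_{n-1}$ is read off from the binomial series.

The proof also gives the correct straightening for a general non-symmetric bubble (§3), and it applies when other bubbles are present (§4).

Two ingredients are classical. The functions $X,Y$ below are $(z+S)/2$ and $(z-S)/2i$, where $S$ is the Schwarz function; the use of such holomorphic functions in obstacle problems goes back to Lewy and Stampacchia [LS]. The comparison function $G$ comes from the standard one-interval formula for equilibrium measures on the line [ST]. Its formal connection with thin bubbles is known [LBW, MM].

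## 2. Proof of Theorem 1

### Two preliminary facts

The first is Richardson's conservation law [R], whose proof we recall. The distributional Laplacian of $\Phi$ is the measure $(\partial\Phi/\partial\nu)\,d\ell$ on $\partial B(t)$. By the law of motion this is $\partial_t\chi_{B(t)}$. So $\partial_t\Pi_{B(t)}-\Phi$ is harmonic in the plane and bounded, hence constant in $z$. Since $\Pi_{B(t)}$ is continuous in $t$ and the exceptional times are countable, integration gives
$$u_t:=-\int_0^t\Phi(\cdot,s)\,ds=\Pi_{B(0)}-\Pi_{B(t)}-C(t).\tag{1}$$
In particular, $\nabla V=\nabla\Pi_{B(t)}$ on $\overline{B(t)}$.

The second is the maximum principle.

**Lemma 2.** *Let $K\subset\{|z|<\rho\}$ be compact, with $\Omega=\{|z|<\rho\}\setminus K$ connected. Let $F$ be bounded and holomorphic in $\Omega$. Suppose that its limit values on $|z|=\rho$ lie in a closed disc $D$, and that its limit values on $\partial K$ are purely imaginary. Then $F(\Omega)\subset D$.*

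*Proof.* We may assume that $F$ is not constant. Then $F(\Omega)$ is a bounded open set with boundary in $D\cup i\mathbb R$. If it is not contained in $D$, it contains a point outside $D\cup i\mathbb R$. One of the two vertical rays from this point misses $D\cup i\mathbb R$. That ray can never leave $F(\Omega)$, which contradicts boundedness. ∎

Now let $K=\overline{B(t)}$, let $A$ be the area of the bubble, and let $d=\max_K|z|$. Thus $0\in K$ and $d\to0$. All constants below are independent of $t$.

### Step 1. Extend the coordinates holomorphically

Put
$$w=V_x-i(V_y-y),\qquad e=(\partial_x-i\partial_y)\Pi_{B(t)}=\frac1{2\pi}\int_{B(t)}\frac{d^2\zeta}{z-\zeta}.$$
Since $V-y^2/2$ is harmonic near $0$, the function $w$ is holomorphic there, and $w=O(z^2)$. The function $e$ is continuous, is $O(d)$, and is holomorphic off $K$. By (1), $w-e=iy$ on $K$. Hence, in a small fixed disc about $0$, the functions
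$$Y=-i(w-e),\qquad X=z-iY,\qquad N=Y-m(X)$$
are continuous, are holomorphic off $K$, and satisfy
$$X=x,\qquad N=y-m(x)\qquad\text{on }K.\tag{2}$$

We claim that, for small $|z|\ge2d$,
$$|X-z|<\tfrac12|z|,\qquad iN=\kappa X^{2n-1}+O\big(|z|^{2n}+A/|z|\big).\tag{3}$$
Indeed, $|e|\le A/(\pi|z|)\le|z|/4$, which gives the first estimate. For the second, the identity
$$w(s+im(s))=\varphi'(s)+im(s)$$
holds for small real $s$ by the definition of the valley, hence for small complex $s$. Take $s=X$. Since $z=X+im(X)+iN$ and $w'=O(z)$, we get
$$iN+e=w(z)-im(X)=\varphi'(X)+O(|z||N|).$$
Absorbing the last term gives (3).

### Step 2. The bubble is thin

Let $h=\max_K|y-m(x)|$. This maximum is attained on $\partial K$, and $A\le4dh$. Apply Lemma 2 to $iN$ with $\rho=Ld$, where $L\ge2$. By (2) and (3),
$$h\le C\big((Ld)^{2n-1}+h/L\big),$$
with $C$ independent of $L$. Fixing $L\ge 2C$ gives $h=O(d^{2n-1})$. In particular $y=O(d^2)$ on $K$, while $|x|\le2r$. Thus, for $t$ near $t^*$,
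$$r\le d\le3r,\qquad A=O(r^{2n}).\tag{4}$$

From now on, let $\rho=r^{1-\varepsilon}$ and $\Omega=\{|z|<\rho\}\setminus K$. The projection of $K$ to the $x$-axis is an interval
$$I=[\,r(\theta-1),\ r(\theta+1)\,],\qquad|\theta|\le1 .$$

### Step 3. $X$ does not take values in $I$ on $\Omega$

Let $s$ be non-real with $|s|<\rho/2$. Then $X-s$ has no zero on $K$, by (2), and has winding number $1$ on $|z|=\rho$, by (3). By the argument principle, **$X$ takes the value $s$ exactly once in $\Omega$.**

Suppose that $X(z_0)=x\in I$ for some $z_0\in\Omega$. Choose $z_1\in\partial K$ with real part $x$, so that also $X(z_1)=x$. The map $X$ is open on $\Omega$. So a small disc about $z_0$ is mapped onto a neighbourhood of $x$, and there are points of $\Omega$ arbitrarily near $z_1$ at which $X$ is non-real. Some non-real value near $x$ is therefore taken twice, a contradiction.

### Step 4. Compare with an explicit function

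Take the branch of $\sqrt{\xi^2-1}$ on $\mathbb C\setminus[-1,1]$ that is asymptotic to $\xi$. Its reciprocal is $\sum_k\gamma_k\xi^{-2k-1}$ for $|\xi|>1$. Define a real polynomial $p_\theta$ and a real number $c_\theta$ by
$$\frac{(\xi+\theta)^{2n-1}}{\sqrt{\xi^2-1}}=p_\theta(\xi)+\frac{c_\theta}{\xi}+O(\xi^{-2}),\qquad\xi\to\infty .$$
Both depend polynomially on $\theta$, and
$$p_0(\xi)=Q_{n-1}(\xi^2),\qquad c_\theta=\sum_{k=0}^{n-1}\binom{2n-1}{2k}\gamma_k\,\theta^{2n-1-2k}.$$
All terms of the last sum have the same sign, so $|c_\theta|\ge\gamma_{n-1}|\theta|$. Uniformly for $|\theta|\le1$,
$$G(\xi):=p_\theta(\xi)\sqrt{\xi^2-1}=(\xi+\theta)^{2n-1}-c_\theta+O(1/|\xi|).$$

By Step 3, the function
$$F=\frac{iN}{r^{2n-1}}-\kappa\,G\Big(\frac Xr-\theta\Big)$$
is bounded and holomorphic in $\Omega$. On $|z|=\rho$, (3) and (4) give
$$F=\kappa c_\theta+O\Big(\frac{\rho^{2n}}{r^{2n-1}}+\frac r\rho\Big)=\kappa c_\theta+O(r^\varepsilon).$$
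By (2), every limit value of $F$ at a point $x+iy\in\partial K$ has the form
$$i\Big(\eta\mp\kappa\,p_\theta(\xi)\sqrt{1-\xi^2}\Big),\qquad \xi=\frac xr-\theta,\quad\eta=\frac{y-m(x)}{r^{2n-1}}.\tag{5}$$

These values are purely imaginary, so by Lemma 2 they too equal $\kappa c_\theta+O(r^\varepsilon)$. Taking real parts gives $c_\theta=O(r^\varepsilon)$, and hence $\theta=O(r^\varepsilon)$. Taking imaginary parts then gives
$$\Big(\frac xr,\ \eta\Big)=\Big(\xi,\ \pm\kappa\,Q_{n-1}(\xi^2)\sqrt{1-\xi^2}\Big)+O(r^\varepsilon).\tag{6}$$
So every point of the rescaled boundary is within $O(r^\varepsilon)$ of $\Gamma$.

Conversely, fix $x\in I$ and a sign. By Step 3, for large $j$ there is $z_j\in\Omega$ with $X(z_j)=x\pm i/j$. At a limit point of $(z_j)$ we have $X=x$, so this point lies neither in $\Omega$ nor on $|z|=\rho$. It is therefore a point of $\partial K$ with real part $x$, and (5) and (6) hold there with the chosen sign. So every point of $\Gamma$ is within $O(r^\varepsilon)$ of the rescaled boundary.

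Finally, the rescaled bubble is bounded, its boundary tends to the Jordan curve $\Gamma$, and it contains the origin, which lies inside $\Gamma$. So its area $A/r^{2n}$ tends to the area enclosed by $\Gamma$. ∎

## 3. The statements in [EE]

Entov and Etingof write
$$V-V(0)=\tfrac12y^2+\alpha x^ny+\frac\beta{2n}x^{2n}+\cdots,\tag{7}$$
where the omitted monomials $x^jy^k$ have $j+nk>2n$. This gives $m(x)=-\alpha x^n+O(x^{n+1})$ and $\kappa=\beta-n\alpha^2$. Their normalization "diameter 2" refers to the horizontal width, as their proof shows.

For a bubble symmetric about the $x$-axis, $m=0$ and $\kappa=\beta$. Theorem 1 is then their Theorem 2.6.

In their Theorem 2.7 the bubble is straightened by $z\mapsto z+i\alpha z^n$. On $K$ we have $x=O(r)$ and $y=O(r^n)$, so this map sends $(x,y)$ to
$$\big(x+O(r^{2n-1}),\ y+\alpha x^n+O(r^{3n-2})\big).$$
After rescaling, it differs from our map by $o(1)$ plus the vertical displacement $(m(x)+\alpha x^n)/r^{2n-1}$.

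The expansion they display for the Cauchy transform $h_B=z-2w$ says that
$$w=-i\alpha z^n+\beta z^{2n-1}+O(z^{2n}).\tag{8}$$
Since $m(x)=\operatorname{Im}w(x+im(x))$, it gives $m(x)=-\alpha x^n+O(x^{2n})$. The displacement therefore tends to $0$, and their Theorem 2.7 follows.

Theorem 1 is more general, because (7) does not imply (8). It allows, for example, a further term $-i\lambda z^{n+1}$ in $w$, with $\lambda\neq0$ real. The displacement at the tips is then of order $r^{2-n}$ and does not tend to $0$. For such bubbles the map $z+i\alpha z^n$ is not sufficient, and subtracting the valley is the correct replacement.

## 4. Several bubbles

The valley also gives a direct proof of the characterization of contraction points in [EE, Theorem 3.1]. As there, we start from (1); the valley replaces the result on analytic sets quoted from [EE1]. Put $B(t^*)=\emptyset$.

**Proposition 3.** *Let $0<\tau\le t^*$.*

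*(a) A bubble that disappears at time $\tau$ without further breakup shrinks to one point, which is an isolated global minimum of $\Pi_{B(0)\setminus B(\tau)}$. Conversely, a bubble shrinks to each isolated global minimum as $t\uparrow\tau$.*

*(b) If such a bubble, without further breakup, shrinks to a degenerate minimum, then the Hausdorff estimate of Theorem 1 holds for it, with $V=\Pi_{B(0)\setminus B(\tau)}$.*

*Proof.* (a) Since $\Phi<0$ in the fluid, (1) shows that the set of global minima is
$$Z=\{u_\tau=0\}=\bigcap_{s<\tau}\overline{B(s)}.$$
By Hopf's lemma the boundary moves strictly inward at classical times, so $\overline{B(s')}\subset B(s)$ for $s<s'$. Let $U$ be the bubble in question at some time after its last breakup. Then $\Delta u_\tau=1$ in $U$. The set $Z\cap U$ is a decreasing intersection of nonempty compact connected sets, so it is nonempty, compact and connected.

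At any of its points, choose axes with $(u_\tau)_{yy}>0$. All nearby zeros of $u_\tau$ lie on the analytic arc $(u_\tau)_y=0$. By analyticity, either the point is an isolated zero or the whole arc consists of zeros. So $Z\cap U$ is a point or a smooth Jordan curve. A Jordan curve is impossible: inside it $\Delta u_\tau=1$, which would force $u_\tau<0$.

Conversely, every small circle about an isolated point of $Z$ misses $Z$. By compactness it misses $\overline{B(s)}$ for $s$ near $\tau$. So the bubble containing that point shrinks to it.

(b) Put the minimum at $0$ and take $V=u_\tau$. Let $B_0(t)$ be the bubble, and define $K,A,d$ from it. In a fixed disc about $0$, contained in $U$ and of diameter less than $1$, the function
$$H=u_\tau-u_t-\Pi_{B_0(t)}$$
is harmonic for $t$ near $\tau$. It is nonnegative, because $u_\tau\ge u_t$ and $\Pi_{B_0(t)}\le0$ there. Splitting the integral at $|\zeta|=d^n$ gives
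$$H(0)=\frac1{2\pi}\int_{B_0(t)}\log\frac1{|\zeta|}\,d^2\zeta\le C(A+d^{2n})\log\frac1d .$$
By Harnack's inequality, $|\nabla H|$ satisfies a bound of the same form near $0$.

In Step 1, define $e$ from $B_0(t)$ and add the holomorphic function $H_x-iH_y$ to it. Then (2) still holds. For $2d\le|z|\le d^{1-\varepsilon}$ the added term is $o\big((A+d^{2n})/|z|\big)$, so (3) holds there with $A+d^{2n}$ in place of $A$. Both circles used in the proof lie in this range, and Steps 2–4 go through as before. ∎

The breakup criterion [EE, Theorem 4.1] follows from (a). If a bubble never breaks up, its potential has exactly one global minimum point, and every symmetry of the bubble must fix that point.
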